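\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\M{\mathcal{M}}
\def\bo{\mathcal{O}}
\def\eps{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Stability Barriers for Semi-Lagrangian Schemes with Finite Element Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine which Lagrange finite elements give stable semi-Lagrangian schemes on general meshes. For quadratic elements, stability was recently proved on the uniform mesh of the line, and the general case has been an open problem. We show that the answer is negative, even for a constant velocity. The quadratic scheme is exponentially unstable on some meshes of the line that are arbitrarily close to uniform. It is also exponentially unstable on a fixed periodic triangulation of the plane for all sufficiently small time steps. More generally, for every degree $k\ge 2$ and every choice of nodes, the scheme is unstable on some periodic mesh of the line. Thus, only the linear element is stable on all periodic meshes. On the uniform mesh, we prove that equispaced nodes and Gauss--Lobatto nodes give unstable schemes for every $k\ge 3$. This last barrier depends on the nodes: for every odd $k$, we construct nodes for which the scheme on the uniform mesh is stable in $L_2$, uniformly over all Courant numbers, with the full order of accuracy.
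\end{abstract}

\section{Introduction and motivations}\label{sec:intro}

This paper concerns semi-Lagrangian schemes for the advection equation $\partial_tu+c\cdot\nabla u=0$ with a constant velocity $c$. Let $\Pi_k$ be the space of complex polynomials in one variable of degree at most $k$. \emph{A Lagrange element of degree $k$} is given by its nodes
\begin{equation}\label{nodes}
0=x_0<x_1<\cdots<x_k=1.
\end{equation}
We write $\ell_0,\ldots,\ell_k\in\Pi_k$ for the associated Lagrange basis. The usual $\mathbb{P}_k$ element has the \emph{equispaced nodes} $x_i=i/k$. Spectral elements use the \emph{Gauss--Lobatto nodes}, for which $2x_i-1$ are the zeros of $(1-x^2)P_k'(x)$, where $P_k$ is the Legendre polynomial.

\emph{A periodic mesh} $\M$ of $\R$ is a periodic, locally finite partition of $\R$ into intervals, called cells. We identify it with its set of vertices. Let $V(\M)$ be the space of continuous functions that belong to $\Pi_k$ on each cell, and let $I_\M$ be interpolation onto $V(\M)$ at the affine images of the nodes \eqref{nodes}. For a periodic simplicial mesh of $\R^d$, the space $V(\M)$ and the operator $I_\M$ are those of the usual $\mathbb{P}_k$ element. With $\nu:=c\Delta t$, \emph{the semi-Lagrangian scheme} is
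\begin{equation}\label{scheme}
u^{n+1}=G_\nu u^n,\qquad G_\nu:=I_\M T_\nu,\qquad T_\nu u:=u(\cdot-\nu).
\end{equation}
We call the scheme \emph{stable} if $\sup_n\|G_\nu^n\|<\infty$, and \emph{exponentially unstable} if $\lim_n\|G_\nu^n\|^{1/n}>1$. The operator norms are taken on $V(\M)\cap L_2$. They do not change when $(\M,\nu)$ is replaced by $(h\M,h\nu)$, so this is Lax--Richtmyer stability under refinement at a fixed Courant number.

\emph{A Bloch function} is a function that is multiplied by a unimodular constant under each period of the mesh. The Fourier transform decomposes $G_\nu$ into its restrictions to the finite-dimensional spaces of Bloch functions in $V(\M)$. These restrictions depend continuously on the multipliers, and $\|G_\nu^n\|$ is the maximum of the norms of their $n$th powers. In particular, a Bloch eigenfunction with eigenvalue $\lambda$ gives $\|G_\nu^n\|\ge|\lambda|^n$. For $k=1$, the operator $G_\nu$ does not increase the maximum norm, and hence it is stable on every periodic mesh for every $\nu$.

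The attraction of semi-Lagrangian schemes is that they are expected to be stable without a restriction on the time step; see \cite{FF}. On uniform grids this is known for centered Lagrange interpolation and for spline interpolation of every odd degree (\cite{BM,FM20,IS}). Hermite interpolation, for which derivatives are transported as well, is an orthogonal projection in a Sobolev seminorm (\cite{GHL,SRN}). On unstructured meshes and in spectral element codes, however, the natural choice is the finite element interpolant $I_\M$ (\cite{Gir,XK}), for which there is little theory. Ferretti and Mehrenberger \cite{FM26} recently proved stability of the $\mathbb{P}_2$ scheme on the uniform mesh of the line. A general proof of stability for $\mathbb{P}_2$ interpolation is recorded as an open problem in \cite[Section~4.2]{NS}. For higher degrees, Bradley, Bosler and Guba \cite{BBG} found by numerical eigenvalue computations that Gauss--Lobatto elements with four or more nodes are unstable, and they searched numerically for stable replacements of lower order. Similar weak instabilities of semi-discrete spectral difference schemes were found in \cite{VLW}. These works leave the following questions:
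\begin{enumerate}
\item[(i)] Is the $\mathbb{P}_2$ scheme stable on general meshes, at least when the mesh is nearly uniform or the time step is small? Is any Lagrange element of degree $k\ge2$ stable on all meshes?
\item[(ii)] For which degrees are the equispaced and Gauss--Lobatto elements stable on the uniform mesh for all $\nu$?
\item[(iii)] If the nodes are free, are there Lagrange elements of arbitrarily high degree that are stable on the uniform mesh for all $\nu$?
\end{enumerate}

Our aim is to answer these questions. In Section~\ref{sec:general}, we show that both questions in item (i) have negative answers. The reason is that a cycle of interpolations on different meshes can amplify a function, and that such a cycle can be built into a single periodic mesh. In Section~\ref{sec:standard}, we prove instability for all $k\ge3$ in item (ii). Together with \cite{FM26}, this shows that the answer is exactly $k\le2$. In Section~\ref{sec:stable}, we answer item (iii) positively, with an element of every odd degree. The longer proofs, those of Theorems~\ref{thm:near} and~\ref{thm:stable}, are in Appendix~\ref{sec:proofs}.

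\section{Instability of high order elements on nonuniform meshes}\label{sec:general}

In this section we first treat arbitrary elements on the line. We then prove two sharper results for the $\mathbb{P}_2$ element. We use the notation $V(\M)$ and $I_\M$ also for partitions of a compact interval.

\begin{lem}\label{lem:cycle}
Let $\M_0,\ldots,\M_{q-1}$ be partitions of an interval of length $P$. Suppose that
\begin{equation}\label{cycle}
I_{\M_0}I_{\M_{q-1}}\cdots I_{\M_1}\phi=\Lambda\phi\quad\mbox{for some}\quad \phi\in V(\M_0)\setminus\{0\}\quad\mbox{and}\quad\Lambda>1.
\end{equation}
Let $\M$ be the $qP$-periodic mesh formed by the consecutive blocks $\M_l+lP$, $l=0,\ldots,q-1$. Then the scheme on $\M$ with $\nu=P$ is exponentially unstable.
\end{lem}

\begin{proof}
Interpolation preserves the values at the two ends of the interval. Since $\Lambda\ne1$, the function $\phi$ vanishes there, and we extend it by zero. Each application of $G_P$ moves a function to the next block and interpolates it on that block. Hence $G_P^{qn}\phi=\Lambda^n\phi(\cdot-qnP)$ for all $n\in\N$.
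\end{proof}

\begin{theo}\label{thm:barrier}
For every $k\ge2$ and every choice of the nodes \eqref{nodes}, there are a periodic mesh of $\R$ and a number $\nu>0$ for which the scheme \eqref{scheme} is exponentially unstable. Consequently, a Lagrange element is stable on all periodic meshes for all $\nu$ if and only if $k=1$.
\end{theo}

\begin{proof}
Let $\M_0:=\{-1,0,1\}$. Let $\phi$ be $0$ on $[-1,0]$ and $\ell_1$ on $[0,1]$. We shall choose intervals $W_1,W_2,W_3$. The partition $\M_l$ is obtained from $\M_{l-1}$ by inserting the ends of $W_l$ and deleting the vertices inside $W_l$. Put $\phi_0:=\phi$, $\phi_l:=I_{\M_l}\phi_{l-1}$ and $e_l:=\phi_l-\phi$. Then $\phi_l=\phi_{l-1}$ outside $W_l$.

Choose $b\in(x_1,x_2)$ with $\ell_0(x_1/b)\ne0$. Choose $r\in(0,x_1b)$ so small that $\ell_0\big(\frac{x_1-s}{b-s}\big)$ has a fixed sign $\sigma\in\{-1,1\}$ for $s\in(0,r)$. Finally, choose $0<\rho<\min(x_1r,1-x_{k-1})$.

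Let $W_1:=[-\rho x_1,\rho(1-x_1)]$. The point $0$ is a node of $W_1$, and no other node of $\M_0$ lies in $W_1$. On $(0,\rho(1-x_1))$, the function $e_1$ is a nonzero polynomial. Indeed, otherwise $\phi_1=\ell_1$ on $W_1$, whereas $\phi_1(-\rho x_1)=0$ and $\ell_1$ has no negative zero. Choose $s_1\in(0,\rho(1-x_1))$ with $e_1(s_1)\ne0$.

Let $W_2:=[s_1,r]$. All its nodes other than $s_1$ exceed $x_1r>\rho$, so $e_1$ vanishes at them. Since $\phi$ is a polynomial on $[0,1]$, we get
\[
e_2(x)=e_1(s_1)\,\ell_0\Big(\frac{x-s_1}{r-s_1}\Big),\qquad x\in W_2.
\]
As $k\ge2$, the polynomial $\ell_0$ changes sign in $(0,1)$. Hence there is $s_2\in(s_1,r)$ with $\sigma e_2(s_2)>0$.

Let $W_3:=[s_2,b]$. All its nodes other than $s_2$ exceed $x_1b>r$, so $e_2$ vanishes at them. Therefore,
\[
e_3(x_1)=e_2(s_2)\,\ell_0\Big(\frac{x_1-s_2}{b-s_2}\Big)>0.
\]
The values at the other nodes of $\M_0$ have not been changed. Thus, \eqref{cycle} holds with $q=4$ and $\Lambda=1+e_3(x_1)$, and Lemma~\ref{lem:cycle} applies.
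\end{proof}

The cells in this proof may have very different lengths. The next result shows that the stability theorem of \cite{FM26} already fails under arbitrarily small perturbations of the mesh.

\begin{theo}\label{thm:near}
For every $\kappa>0$, there is a mesh $\{y_j\}_{j\in\Z}$ with $y_{j+15}=y_j+15$ and $|y_j-j|<\kappa$ for all $j$, on which the $\mathbb{P}_2$ scheme with $\nu=3$ is exponentially unstable.
\end{theo}

We prove Theorem~\ref{thm:near} in Appendix~\ref{sec:proofs}. So far, one time step has crossed several cells. In the plane, the successive partitions can be stacked along the flow, and then a small time step does not help.

\begin{theo}\label{thm:plane}
There are a periodic conforming triangulation $\mathcal{T}$ of $\R^2$ and constants $z_0,\nu_0>0$ such that the $\mathbb{P}_2$ scheme on $\mathcal{T}$ satisfies
\[
\|G_{(0,\nu)}^n\|\ge(1+z_0\nu)^n,\qquad\forall\,n\in\N,\ 0<\nu\le\nu_0.
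\]
In particular, on the mesh $h\mathcal{T}$ with $c=(0,1)$ and any $\Delta t\le\nu_0h$, the numerical solution operator at time $t=n\Delta t$ has norm at least $e^{z_0t/(2h)}$.
\end{theo}

\begin{proof}
Start with $\M_0:=\{-65,0,65\}$. Insert or delete one vertex at a time, in the following order:
\begin{equation}\label{ops}
\mbox{insert }\pm2,\pm5,\pm17;\quad\mbox{delete }0;\quad\mbox{insert }0,\pm1;\quad\mbox{delete }\pm2,\pm5,\pm17,\pm1.
\end{equation}
This gives partitions $\M_0,\M_1,\ldots,\M_{18}=\M_0$. Place $\M_l$ on the line $y=l$. Cut the layer $l\le y\le l+1$ into rectangles by vertical edges at the common vertices of $\M_l$ and $\M_{l+1}$. One rectangle has an extra vertex on its top or bottom side. Join this vertex to the two opposite corners, and cut each of the other rectangles by a diagonal. Periodic extension, with periods $130$ and $18$, defines $\mathcal{T}$.

Let $z\ge0$ and let $\nu>0$ be small. The equation $G_{(0,\nu)}u=(1+\nu z)u$ says that
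\begin{equation}\label{local}
zu+\partial_yu-\tfrac{\nu}{2}\partial_y^2u=0\quad\mbox{at every node},
\end{equation}
where the derivatives are taken from below. We also consider \eqref{local} for $\nu=0$. Given $u$ on the bottom of a layer, we solve \eqref{local} first on the vertical edges, and then on the triangles of each rectangle from bottom to top. Three kinds of systems occur. For $\nu=0$, they are as follows.
\begin{enumerate}
\item[(a)] A vertical edge has two unknown values. The determinant is $z^2+3z+4$.
\item[(b)] A triangle with one upper edge has one unknown value, at the midpoint of that edge. Its coefficient is $z-2\partial_y\lambda>z$, where $\lambda$ is the barycentric coordinate of the opposite vertex.
\item[(c)] The triangle below an inserted vertex has three unknown values. A solution of the homogeneous system is $y(\alpha+\beta x+\gamma y)$, with $y$ measured from the base. The equations at the two midpoints give $(z+2)\beta=0$, and the remaining system is that in (a).
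\end{enumerate}
Each system has a matrix $zI+D_\nu$, where $D_\nu$ is continuous in $\nu$ and $D_0$ has no eigenvalue in $(-\infty,0]$. Hence all these matrices are invertible for $z\ge0$ when $\nu$ is small. For functions that are $130$-periodic in $x$, we obtain a transfer matrix $R(z,\nu)$ which maps $u(\cdot,0)$ to $u(\cdot,18)$. It is continuous in $(z,\nu)$, and it tends to $0$ as $z\to\infty$.

We compute $R(0,0)$. On a vertical edge, and on a triangle with one lower edge, the function that is independent of $y$ solves the system. By uniqueness, the trace of $u$ changes from one line to the next only when a vertex is deleted. Define the \emph{surplus} of a quadratic on a cell to be the mean of its end values minus its midpoint value. Suppose that the vertex $x_A=(1-t)x_L+tx_R$ is deleted, and that the two adjacent cells have surpluses $p_L$ and $p_R$. Let $p$ be the new surplus on $[x_L,x_R]$. On the triangle above $x_A$, we have
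\[
u=u_L\lambda_L+u_R\lambda_R+u_A\lambda_A-4(p_L\lambda_L\lambda_A+p_R\lambda_R\lambda_A+p\lambda_L\lambda_R)
\]
and $\partial_y(\lambda_L,\lambda_R,\lambda_A)=(1-t,t,-1)$. The equation $\partial_yu=0$ at the upper midpoint gives
\begin{equation}\label{merge}
p=p_L+p_R+\tfrac12\big[(1-t)u_L+tu_R-u_A\big].
\end{equation}
This rule is linear, commutes with reflection, and reproduces quadratics.

Take $u(x,0)=\phi(x):=x|x|-65x$. By \eqref{merge}, deleting $0$ replaces $\phi$ on $[-2,2]$ by its linear interpolant. The trace becomes $\phi+e$, where $e$ is odd, $e(x)=x(2-x)$ on $[0,2]$, and $e=0$ on $[2,65]$. We have $e(1)=1$, and $e$ has surplus $-\frac14$ on each of $[0,1]$ and $[1,2]$. Deleting $2,5,17$ produces the cells $[1,5]$, $[1,17]$, $[1,65]$. Each time $t=\frac14$, so the surplus of $e$ increases by $\frac38$ and ends at $\frac78$. Deleting $1$ then gives the surplus $-\frac14+\frac78-\frac12=\frac18$ on $[0,65]$. The surplus of $\phi$ on this cell is $65^2/4$. Consequently,
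\[
R(0,0)\phi=\big(1+\tfrac1{8450}\big)\phi.
\]

By continuity, there are $z_0,\nu_0\in(0,1)$ such that $R(z_0,\nu)$ has spectral radius greater than $1$ for $0<\nu\le\nu_0$. For each such $\nu$, there is $z>z_0$ at which the spectral radius of $R(z,\nu)$ equals $1$. An eigenvector for a unimodular eigenvalue generates a nonzero Bloch solution of \eqref{local}. This proves the first claim. The second follows from $1+x\ge e^{x/2}$ on $[0,1]$.
\end{proof}

The following small instance of Lemma~\ref{lem:cycle} can be checked by hand.

\begin{example}{\rm
For the $\mathbb{P}_2$ element, take
\[
\M_0=\{-8,0,8\},\qquad\M_1=\{-8,-3,3,8\},\qquad\M_2=\{-8,-5,-1,1,5,8\}
\]
and $\phi(x)=x|x|-8x$. Then $I_{\M_1}\phi$ equals $-5x$ on $[-3,3]$ and equals $\phi$ elsewhere. On $[1,5]$, we get $I_{\M_2}I_{\M_1}\phi=\phi+\frac14(x-3)(x-5)$. Its value at $4$ is $-\frac{65}{4}$, while $\phi(4)=-16$. All these functions are odd, so \eqref{cycle} holds with $\Lambda=\frac{65}{64}$. The resulting mesh has ten cells per period, of lengths between $2$ and $8$. With $\nu=16$, the scheme multiplies the amplitude of $\phi$ by $\frac{65}{64}$ every three steps.
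}\end{example}

\section{Equispaced and Gauss--Lobatto elements on the uniform mesh}\label{sec:standard}

In this section we show that, beyond degree two, the two standard families of elements are unstable even on $\M=\Z$.

\begin{theo}\label{thm:standard}
Let $\M=\Z$ and $k\ge3$. There is $\nu_0>0$ such that the scheme \eqref{scheme} is exponentially unstable
\begin{enumerate}
\item[{\rm(i)}] for the equispaced nodes, whenever $\frac1k<\nu<\frac1k+\nu_0$;
\item[{\rm(ii)}] for the Gauss--Lobatto nodes, whenever $0<\nu<\nu_0$.
\end{enumerate}
\end{theo}

Both items rest on the classical rigidity property behind Dahlquist's second barrier \cite{Dah} and the boundary Schwarz lemma of \cite{BK}. We include its short proof.

\begin{lem}\label{lem:rigid}
Let $f$ be a rational function that is analytic and satisfies $\re f\ge0$ in $\re z>0$. If $f(z)=c_1z+c_3z^3+\bo(z^4)$ as $z\to0$, with $c_1>0$ and $c_3\ge0$, then $f(z)\equiv c_1z$.
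\end{lem}

\begin{proof}
Since $f$ is not constant, $\re f>0$ in the half-plane. The function $g(z):=1/f(z)-1/(c_1z)$ is analytic there, and $g(z)=-c_3z/c_1^2+\bo(z^2)$ near $0$. We have $\liminf\re g\ge0$ at every boundary point, including $0$ and $\infty$. Hence $\re g\ge0$. If $g\not\equiv0$, this forces its leading term at $0$ to be $az$ with $a>0$, contrary to $c_3\ge0$.
\end{proof}

The second lemma describes the limit of small Courant numbers. Map the nodes \eqref{nodes} affinely to a reference cell $[x_-,x_+]$. Let $\omega$ be a real polynomial of degree $k$ that vanishes at all nodes except $x_-$. For $z\ne0$, put
\[
p_z:=\sum_{j=0}^k\frac{(-1)^j\omega^{(j)}}{z^{j+1}},\qquad\alpha(z):=p_z(x_-),\qquad\beta(z):=p_z(x_+),
\]
so that $zp_z+p_z'=\omega$.

\begin{lem}\label{lem:small}
Either $|\beta(z)|<|\alpha(z)|$ throughout $\re z>0$, or the scheme on the uniform mesh is exponentially unstable for all sufficiently small $\nu>0$.
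\end{lem}

\begin{proof}
As $z\to\infty$, we have $\alpha(z)\sim\omega(x_-)/z$ and $\beta(z)=\bo(z^{-2})$. If the first alternative fails, then $|\alpha(z)|=|\beta(z)|$ for some $z$ with $\re z>0$. Hence $p_z$ extends to a nonzero continuous Bloch function $u$. On its Bloch space, $G_\nu=I-\nu D+\bo(\nu^2)$, where $Du$ interpolates the left derivative of $u$. Since $\omega$ vanishes at the nodes in $(x_-,x_+]$, we have $Du=-zu$. Thus, $G_\nu$ has an eigenvalue $1+\nu z+o(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
For item (i), put $U_n:=u(n/k)$ and $\nu=(1+\eps)/k$ with small $\eps>0$. Then $G_\nu=S(I-\eps D)+\bo(\eps^2)$, where $(SU)_n=U_{n-1}$ and $(DU)_n$ is $1/k$ times the left derivative of $u$ at $n/k$. Fix $\xi\in\R$. On the $k$-dimensional space of sequences with $U_{n+k}=e^{ik\xi}U_n$, the operator $S$ is unitary with simple eigenvalues, and $(e^{in\xi})_n$ is an eigenvector. Hence $G_\nu$ has the eigenvalue
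\[
e^{-i\xi}\Big(1-\frac\eps k\sum_{n=1}^kd_n\Big)+\bo(\eps^2),\qquad d_n:=e^{-in\xi}p'(n),
\]
where $p\in\Pi_k$ interpolates $e^{i\xi x}$ at $0,\ldots,k$. The identity $p(k-x)=e^{ik\xi}\overline{p(x)}$ gives $d_{k-n}=-\overline{d_n}$. Therefore, $\re\sum_{n=1}^kd_n=\re d_k$. By Newton's backward formula,
\[
d_k=B(e^{-i\xi}),\qquad B(\zeta):=\sum_{j=1}^k\frac{(1-\zeta)^j}{j}.
\]
Suppose that $\re d_k\ge0$ for all $\xi$. Then $f(z):=B(\frac{1-z}{1+z})$ has nonnegative real part in $\re z>0$. Since $k\ge3$, we have $f(z)=2z+\frac23z^3+\bo(z^4)$, contrary to Lemma~\ref{lem:rigid}. So $\re d_k<0$ for some $\xi$, which proves item (i).

For item (ii), take the cell $[-1,1]$ and $\omega=(x-1)P_k'$. Suppose that the first alternative in Lemma~\ref{lem:small} holds. Integration by parts and the orthogonality of $P_k$ give
\[
\int_{-1}^1\omega q=2(-1)^kq(-1),\qquad\forall\,q\in\Pi_{k-1}.
\]
Let $z\ne0$ be imaginary. Then $p_z-\omega/z\in\Pi_{k-1}$, and $\omega/z$ is imaginary on $\R$. Consequently,
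\begin{equation}\label{energy}
0\le|\alpha|^2-|\beta|^2=-2\re\int_{-1}^1\overline{p_z}\,p_z'=-2\re\int_{-1}^1\omega p_z=4(-1)^{k+1}\re\alpha.
\end{equation}
Moreover, $\alpha(z)\ne0$. Otherwise $p_z(\pm1)=0$, and integration by parts gives the contradiction
\[
0=\re\int_{-1}^1P_k'\,\overline{p_z}=\re\int_{-1}^1\frac{(zp_z+p_z')\overline{p_z}}{x-1}=\int_{-1}^1\frac{|p_z|^2}{2(x-1)^2}>0.
\]
Thus, $g:=(-1)^{k+1}/\alpha$ has no pole in $\re z\ge0$, and $g(z)=\bo(z^{k+1})$ as $z\to0$. Since $\omega(-1)=(-1)^kk(k+1)$, the function
\[
f(z):=g(z)+\frac{z}{k(k+1)}
\]
is bounded in $\re z\ge0$. By \eqref{energy}, its real part is nonnegative on the imaginary axis, and hence in the half-plane. As $k\ge3$, Lemma~\ref{lem:rigid} gives $g\equiv0$, which is impossible. Item (ii) now follows from Lemma~\ref{lem:small}.
\end{proof}

Theorem~\ref{thm:standard} carries over to tensor product elements on $\Z^d$. Item (i) also carries over to $\mathbb{P}_k$ elements on any $\Z^d$-periodic simplicial subdivision of the unit cubes without new vertices. In both cases, the scheme reduces to the one-dimensional scheme on functions of the first coordinate.

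\begin{example}\label{ex:cubic}{\rm
Take the cubic element with nodes $0,a,1-a,1$, and put $s:=a(1-a)$. On $[0,1]$, with $\omega=(x^2-x+s)(x-1)$, we have
\[
-z^4\alpha(z)=6+4z+(1+s)z^2+sz^3,\qquad-z^4\beta(z)=6-2z+sz^2.
\]
Hence $y^8(|\alpha(iy)|^2-|\beta(iy)|^2)=(1-6s)y^4+s^2y^6$. By Lemma~\ref{lem:small}, the scheme is unstable for small $\nu$ whenever $s>\frac16$. This includes the equispaced nodes ($s=\frac29$) and the Gauss--Lobatto nodes ($s=\frac15$).
}\end{example}

\section{Stable elements of arbitrary odd degree on the uniform mesh}\label{sec:stable}

Example~\ref{ex:cubic} suggests moving the nodes toward the ends of the cell. For an integer $m\ge2$ and $0<\delta<\frac12$, define
\begin{equation}\label{cluster}
X_0:=\{0\}\cup\{16^{-j}\delta\;:\;j=0,\ldots,m-2\},\qquad X_1:=1-X_0.
\end{equation}
For example, $m=3$ gives the quintic element with nodes $0,\frac{\delta}{16},\delta,1-\delta,1-\frac{\delta}{16},1$.

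\begin{theo}\label{thm:stable}
Let $k=2m-1$ with $m\ge2$. There is $\delta_m>0$ such that, for $0<\delta\le\delta_m$, the scheme on $\Z$ with the nodes $X_0\cup X_1$ satisfies
\[
\sup_{\nu\in\R}\,\sup_{n\in\N}\|G_\nu^n\|<\infty.
\]
\end{theo}

The proof, in Appendix~\ref{sec:proofs}, compares the scheme with the Hermite scheme of \cite{GHL,SRN}. The geometric spacing in \eqref{cluster} is used to damp the jumps of the derivatives when $\nu<\delta$.

\begin{cor}
For the elements in Theorem~\ref{thm:stable}, the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] The tensor product scheme on $\Z^d$ is stable, uniformly in $\nu\in\R^d$.
\item[{\rm(ii)}] On the mesh $h\Z$, if $u_0\in H^{k+1}(\R)$ and $u^0$ is its interpolant, then
\[
\|u^n-u_0(\cdot-cn\Delta t)\|_{L_2}\le C\big(1+n\min(1,|c|\Delta t/h)\big)h^{k+1}\|u_0^{(k+1)}\|_{L_2},
\]
where $C$ depends only on the element.
\end{enumerate}
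\end{cor}

\begin{proof}
In item (i), the scheme is a tensor product of one-dimensional schemes. For item (ii), rescale to $h=1$, and put $w^n:=T_{n\nu}u_0$ and $r^n:=I_\Z w^n-w^n$. Then
\[
u^{n+1}-I_\Z w^{n+1}=G_\nu(u^n-I_\Z w^n)+I_\Z T_\nu r^n.
\]
The function $r^n$ vanishes at the nodes. On each cell, it and its derivative are bounded by a constant times the $L_2$-norm of $(w^n)^{(k+1)}$ on that cell. Hence the last term has norm at most $C\min(1,|\nu|)\|u_0^{(k+1)}\|_{L_2}$. Summing over the steps and using Theorem~\ref{thm:stable} proves the claim.
\end{proof}

Theorem~\ref{thm:stable} is an existence result, and its clustered nodes give a poorly conditioned nodal basis. We do not know whether stable nodes exist for even $k\ge4$. Our results also do not decide the stability of the $\mathbb{P}_2$ scheme on the regular three-direction triangulation.

\appendix
\section{Proofs of Theorems~\ref{thm:near} and~\ref{thm:stable}}\label{sec:proofs}

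\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $\eta,\eps>0$ be small and put $h:=1-\eta$. Consider the five partitions $\{-2,a,b,1\}$ with
\[
(a,b)=(-h,-\eps),\quad(-h,0),\quad(-1,0),\quad(-1,\eps),\quad(-h,\eps).
\]
Call them $\M_0,\ldots,\M_4$. By Lemma~\ref{lem:cycle}, it suffices to show that the operator $\mathcal{G}:=I_{\M_0}I_{\M_4}\cdots I_{\M_1}$ on $V(\M_0)$ has an eigenvalue greater than $1$, for arbitrarily small $\eta$ and $\eps$.

For an interval $W$, let $L_W$ and $R_W$ be the quadratic Lagrange basis polynomials of its left and right ends. Suppose that quadratics $p$ (left) and $q$ (right) meet at a vertex, which is moved slightly to $v$. For a move to the right, interpolation keeps $q$ and adds $(q-p)(v)R_W$ to $p$, where $W$ is the new left cell. For a move to the left, it keeps $p$ and subtracts $(q-p)(v)L_W$ from $q$, where $W$ is the new right cell.

Let $p_0,p_1,p_2$ be the three pieces of a function in $V(\M_0)$. Put $K:=p_1-p_0$ and $J:=p_2-p_1$. Then $K(-h)=0$ and $J(x)=(x+\eps)(\mu+j(x-\eps))$, where $\mu$ and $j$ are the coefficients of $x$ and $x^2$. Define
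\[
Y:=K(-1),\qquad s:=\eps\mu,\qquad t:=\eps^2j.
\]
Write $R_1:=R_{[-h,0]}=(1+\frac xh)(1+\frac{2x}h)$, $L:=L_{[-1,0]}=x(1+2x)$ and $R_2:=R_{[-1,\eps]}$. The five interpolations act as follows:
\[
\begin{array}{ll}
p_1\mapsto p_1+AR_1,&A=s-t,\\
p_1\mapsto p_1-ZL,&Z=Y+AR_1(-1),\\
p_1\mapsto p_1+BR_2,&B=2s-AR_1(\eps)+ZL(\eps),\\
p_0\mapsto p_0+Z'R_{[-2,-h]},\qquad&Z'=-ZL(-h)+BR_2(-h),\\
p_2\mapsto p_2-CL_{[-\eps,1]},&C=-AR_1(-\eps)+ZL(-\eps)-BR_2(-\eps).
\end{array}
\]
In particular, $\mathcal{G}$ fixes every function with $Y=s=t=0$. It therefore induces a real $3\times3$ matrix $\widetilde{\mathcal{G}}$ on $(Y,s,t)$, whose eigenvalues are eigenvalues of $\mathcal{G}$. The increments over one cycle are
\[
\Delta Y=-Z'R_{[-2,-h]}(-1)-Y,\qquad\Delta J=-AR_1+ZL-BR_2-CL_{[-\eps,1]}.
\]

Put $S:=2s$. The linear map $(Y,s,t)\mapsto(Z,A,S)$ is independent of $\eps$ and has determinant $2$. Fix $\eta$ and let $\eps\to0$. Then $B\to S-A$, $C\to-S$, $R_2\to(1+x)(1+2x)$ and $L_{[-\eps,1]}\to(1-x)(1-2x)$. With $\rho:=R_{[-2,-h]}(-1)=(1-\eta)/(1+\eta)^2$, the increments tend to the linear forms
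\begin{align*}
\Delta Y&=\big(\rho(1-\eta)(1-2\eta)-1\big)Z+\frac{\eta(1+\eta)}{h^2}A+\rho\eta(1-2\eta)(S-A),\\
\Delta\mu&=Z+(3-3/h)A-6S,\\
\Delta j&=2Z+(2-2/h^2)A.
\end{align*}
Let $N$ be their matrix in the variables $(Z,A,S)$. Taking a factor $\eta$ from its first row and another from its second column, we obtain
\[
\lim_{\eta\to0}\eta^{-2}\det N=\det\left[\begin{matrix}-6&8&1\\1&-3&-6\\2&-4&0\end{matrix}\right]=50.
\]
Fix a small $\eta$ with $\det N>0$. Since $\Delta s=\eps\Delta\mu$ and $\Delta t=\eps^2\Delta j$, we have
\[
\det(\widetilde{\mathcal{G}}-I)=2\eps^3\big(\det N+\bo(\eps)\big)>0
\]
for small $\eps$. Thus, the monic cubic $\det(\lambda I-\widetilde{\mathcal{G}})$ is negative at $\lambda=1$, and it has a root $\Lambda>1$.
\end{proof}

We turn to Theorem~\ref{thm:stable}. Let $k=2m-1$ and fix a norm $|\cdot|$ on $\Pi_k$. Below, $c$ and $C$ are positive constants that depend only on $m$. A Bloch function with multiplier $e^{i\theta}$ is represented by its piece $p\in\Pi_k$ on $[0,1]$. Define its jump polynomial by
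\[
Jp(x):=p(x)-e^{-i\theta}p(x+1).
\]
The continuous Bloch functions form the space $V_\theta:=\{p:Jp(0)=0\}$. Those of class $C^{m-1}$ form $W_\theta:=\{p:Jp(x)=\bo(x^m)\}$. For $0<\nu\le\frac12$, the translate of the Bloch function by $\nu$ equals
\begin{equation}\label{translate}
p(x-\nu)-\chi_{[0,\nu]}(x)\,Jp(x-\nu),\qquad0\le x\le1.
\end{equation}
From now on, $T_\nu p$ denotes the polynomial $p(\cdot-\nu)$. By a \emph{jet} we mean the derivatives of orders $0,\ldots,m-1$. Let $Ef\in\Pi_k$ have the same jet as $f$ at $0$, and the zero jet at $1$. Then $Pp:=p-EJp$ is the unique element of $W_\theta$ with the same jet as $p$ at $1$. The Hermite scheme is $H:=PT_\nu$ on $W_\theta$. We need the following quantitative form of its known energy decay (\cite{GHL,SRN}).

\begin{lem}\label{lem:hermite}
For every $\theta\in\R$ and $0<\nu\le\frac12$, there is a norm $\|\cdot\|_*$ on $W_\theta$ such that
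\[
|v|\le\|v\|_*\le C|v|\quad\mbox{and}\quad\|Hv\|_*\le\|v\|_*-\nu|Jv|,\qquad\forall\,v\in W_\theta.
\]
\end{lem}

\begin{proof}
Put $\|v\|_*:=\sup_{n\ge0}|H^nv|+\nu\sum_{n\ge0}|JH^nv|$. Only the bound $\|v\|_*\le C|v|$ requires proof. Write $H=I-\nu A$. The operator $A=P(I-T_\nu)/\nu$ extends continuously to $\nu=0$, where $Av=Pv'$.

Let $v\in W_\theta$ and $f:=Jv$. Integrating by parts $m$ times shows that $(Hv)^{(m)}$ is the orthogonal projection in $L_2(0,1)$ onto $\Pi_{m-1}$ of the $m$th derivative of \eqref{translate}. That derivative has the same norm as $v^{(m)}$. By Pythagoras' theorem,
\begin{equation}\label{pyth}
2\re\langle v^{(m)},(Av)^{(m)}\rangle-\nu\|(Av)^{(m)}\|_{L_2}^2=q_\nu(f):=\nu^{-1}\operatorname{dist}^2\big(\chi_{[0,\nu]}T_\nu f^{(m)},\Pi_{m-1}\big).
\end{equation}
This identity extends continuously to $\nu=0$, with $q_0(f)=|f^{(m)}(0)|^2$. For $\nu>0$ and $f=\bo(x^m)$, we have $q_\nu(f)=0$ only if $f=0$.

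We claim that $q_\nu(f)\ge c|f|^2$ whenever $Av=\mu v$ and $0\le\nu\le\frac12$. Applying $J$ to the eigenvalue equation gives
\[
\mu f=g-JEg,\qquad g:=(I-T_\nu)f/\nu\quad(g:=f'\mbox{ if }\nu=0).
\]
If the claim fails, compactness gives a solution of this equation with $|f|=1$, $f=\bo(x^m)$ and $q_\nu(f)=0$. Then $\nu=0$ and $f^{(m)}(0)=0$. Hence $Ef'=0$ and $f'=\mu f$. As $f(0)=0$, this forces $f=0$, a contradiction.

Another integration by parts gives
\[
\|v^{(m)}\|_{L_2}^2=-\sum_{l=0}^{m-1}(-1)^lf^{(m+l)}(0)\overline{v^{(m-1-l)}(0)}\le C|f||v|.
\]
If $v\ne0$ and $f=0$, then $e^{i\theta}=1$, $v$ is constant, and $Av=0$. Together with \eqref{pyth} and the claim, this shows that every eigenpair of $A$ satisfies
\begin{equation}\label{eig}
2\re\mu-\nu|\mu|^2\ge c|Jv|/|v|.
\end{equation}
The left side is thus positive, except for the eigenvalue $0$ at $e^{i\theta}=1$, whose eigenvectors are the constants. This eigenvalue is algebraically simple. Indeed, $Av=1$ implies $q_\nu(f)=0$ by \eqref{pyth}. For $\nu>0$, this makes $v$ constant, which is impossible. For $\nu=0$, it gives $v'\in W_\theta$ and hence $v'=Av=1$, contrary to $v(0)=v(1)$.

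Fix $(\theta_0,\nu_0)\in[0,2\pi]\times[0,\frac12]$, and identify the spaces $W_\theta$ through the jets at $1$. For nearby parameters, $W_\theta$ splits into two spectral subspaces with uniformly bounded projections. The first corresponds to a fixed contour around the nonzero eigenvalues at $(\theta_0,\nu_0)$, on which $2\re\mu-\nu|\mu|^2\ge c_0>0$. By Cauchy's formula, $|H^nv|$ is bounded on this subspace by a constant times $(1-c_0\nu)^{n/2}|v|$. The second subspace has dimension at most one. On it, $Hv=\lambda v$ with $1-|\lambda|^2\ge c\nu|Jv|/|v|$, by \eqref{eig}. On both subspaces, summing a geometric series bounds $\|v\|_*/|v|$ locally uniformly. Compactness completes the proof.
\end{proof}

Put $a_0:=0$ and $a_i:=16^{i+1-m}$ for $1\le i\le m-1$, so that $X_0=\{\delta a_i\}$. Let $\Pi^0:=\{\varphi\in\Pi_{m-1}:\varphi(0)=0\}$. For $t>0$, define $F_t$ on $\Pi^0$ by $(F_t\varphi)(a_i):=\varphi(a_i-t)$ if $a_i>t$, and $(F_t\varphi)(a_i):=0$ otherwise.

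\begin{lem}\label{lem:cluster}
There is a norm $\|\cdot\|$ on $\Pi^0$ such that $\|F_t\|\le1-\frac16\min(t,1)$ for all $t>0$.
\end{lem}

\begin{proof}
Let $\Omega(x):=\prod_{l=0}^{m-1}(x-a_l)$ and $\|\varphi\|:=\max_{j\ge1}|\varphi(a_j)|/(|\Omega'(a_j)|\sqrt{a_j})$. If $t\ge1$, then $F_t=0$. Otherwise, fix $i$ with $a_i>t$, and put $x:=a_i-t$ and $s:=t/a_i$. By Lagrange's formula, the $i$th absolute row sum of $F_t$ in this norm is
\[
\prod_{l\ne i}\frac{|x-a_l|}{|a_i-a_l|}+\sum_{j\ne0,i}\sqrt{\frac{a_j}{a_i}}\,\frac{t}{|a_i-a_j|}\prod_{l\ne i,j}\frac{|x-a_l|}{|a_i-a_l|}.
\]
In each product, the factor with $l=0$ is $1-s$, and those with $0<l<i$ are at most $1$. The factor with $l=i+r$, $r\ge1$, is $1+s/(16^r-1)$. Hence the row sum is at most
\[
\exp\Big(s\Big[-1+\sum_{r\ge1}\frac{1+2\cdot4^r}{16^r-1}\Big]\Big)\le\exp\Big(s\Big[-1+\frac{16}{225}+\frac{32}{45}\Big]\Big)\le e^{-t/5}\le1-\frac t6.\qedhere
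\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Integer translations commute with $G_\nu$, and the nodes are symmetric. So we may assume that $0<\nu\le\frac12$. Put $\tau:=\min(1,\nu/\delta)$. Then $\delta\tau\le\nu\le\tau$. Let $p\in V_\theta$, and put $f:=Jp$, $v:=Pp$ and $\omega(x):=\prod_{a\in X_0}(x-a)$. Division by $\omega$ gives
\[
f=f_0+\omega g,\qquad f_0,g\in\Pi_{m-1}.
\]
Define $\varphi(x):=\delta^{1-m}f_0(\delta x)\in\Pi^0$ and $\Theta:=|Jv|+\|\varphi\|$.

We have $|f_0|\le C\|\varphi\|$ and $|g|\le C|f|$. The jet of $\omega g$ at $0$ is $\bo(\delta|g|)$. Hence $|Ef|\le C(\|\varphi\|+\delta|f|)$. Since $p=v+Ef$ and $f=Jv+JEf$, for small $\delta$ we obtain
\begin{equation}\label{split}
|f|+|g|\le C\Theta,\qquad|p-v|\le C(\|\varphi\|+\delta|Jv|).
\end{equation}

Let $p^+:=G_\nu p$, and let $f^+,v^+,\varphi^+$ be the corresponding quantities. By \eqref{translate}, $p^+=T_\nu p-e$, where $e\in\Pi_k$ vanishes on $X_1$ and
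\[
e(a)=\chi_{[0,\nu]}(a)f(a-\nu),\qquad a\in X_0.
\]
Let $e_0$ be the remainder of $e$ modulo $\omega$. As $\delta\to0$, prescribing the remainders modulo $\omega(x)$ and $\omega(1-x)$ tends to two-point Hermite interpolation. Hence $|e|\le C|e_0|$ for small $\delta$. We claim that
\begin{equation}\label{corr}
|e|\le C(\tau\|\varphi\|+\nu\Theta).
\end{equation}
If $\nu<\delta$, the mean value theorem gives
\begin{equation}\label{mvt}
|\omega(a-\nu)|\le C\nu\delta^{m-1},\qquad a\in X_0.
\end{equation}
It also gives $|f_0(a-\nu)|\le C\tau\delta^{m-1}\|\varphi\|$ for $0\le a\le\nu$. Since $|e_0|\le C\delta^{1-m}\max_{X_0}|e(a)|$, we get \eqref{corr}. If $\nu\ge\delta$, then $\tau=1$, and $e_0$ is the remainder of $T_\nu f_0+(T_\nu-I)(\omega g)$ modulo $\omega$. This gives \eqref{corr} again.

Because $e$ has $m$ zeros within distance $\delta$ of $1$, we have
\begin{equation}\label{small}
|Pe|\le C\delta|e|\qquad\mbox{and}\qquad|e(1+a)|\le C\delta^m|e|,\quad a\in X_0.
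\end{equation}
Since $P(p-v)=0$, we have $v^+=Hv+P(T_\nu-I)(p-v)-Pe$. Therefore, \eqref{split}, \eqref{corr} and \eqref{small} yield
\begin{equation}\label{slow}
\|v^+-Hv\|_*\le C_1\nu(\|\varphi\|+\delta|Jv|),
\end{equation}
with $C_1$ depending only on $m$. Next, $f^+=T_\nu f-Je$, so that
\[
f^+(a)=\chi_{(\nu,1]}(a)f(a-\nu)+e^{-i\theta}e(1+a),\qquad a\in X_0.
\]
The part $f_0$ of $f$ contributes exactly $F_{\nu/\delta}\varphi$ to $\varphi^+$. The part $\omega g$ contributes only if $\nu<\delta$. In that case, its contribution is $\bo(\nu|g|)=\bo(\delta\tau\Theta)$ by \eqref{mvt}. The last term contributes $\bo(\delta|e|)=\bo(\delta\tau\Theta)$. After enlarging $C_1$, we have
\begin{equation}\label{fast}
\|\varphi^+-F_{\nu/\delta}\varphi\|\le C_1\delta\tau(|Jv|+\|\varphi\|).
\end{equation}

Define $\mathcal{L}(p):=\|v\|_*+12C_1(\nu/\tau)\|\varphi\|$. Lemmas~\ref{lem:hermite} and~\ref{lem:cluster}, together with \eqref{slow} and \eqref{fast}, give
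\[
\mathcal{L}(p^+)-\mathcal{L}(p)\le-\nu\big(1-C_1\delta-12C_1^2\delta\big)|Jv|-\nu C_1\big(1-12C_1\delta\big)\|\varphi\|.
\]
The right side is nonpositive when $\delta$ is small, depending only on $m$. Fix such a $\delta$. Since $\delta\le\nu/\tau\le1$, it follows from \eqref{split} that $\mathcal{L}(p)$ is equivalent to $\|p\|_{L_2(0,1)}$, with constants independent of $\theta$ and $\nu$. Hence the powers of $G_\nu$ are bounded on all the spaces $V_\theta$, uniformly in $\theta$ and $\nu$. The theorem follows from the Bloch decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} N.~Besse and M.~Mehrenberger, Convergence of classes of high-order semi-Lagrangian schemes for the Vlasov--Poisson system, \emph{Math. Comp.} \textbf{77} (2008), 93--123.

\bibitem{BBG} A.~M.~Bradley, P.~A.~Bosler, and O.~Guba, Islet: interpolation semi-Lagrangian element-based transport, \emph{Geosci. Model Dev.} \textbf{15} (2022), 6285--6310.

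\bibitem{BK} D.~M.~Burns and S.~G.~Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary, \emph{J. Amer. Math. Soc.} \textbf{7} (1994), 661--676.

\bibitem{Dah} G.~Dahlquist, A special stability problem for linear multistep methods, \emph{BIT} \textbf{3} (1963), 27--43.

\bibitem{FF} M.~Falcone and R.~Ferretti, \emph{Semi-Lagrangian Approximation Schemes for Linear and Hamilton--Jacobi Equations}, SIAM, Philadelphia, 2014.

\bibitem{FM20} R.~Ferretti and M.~Mehrenberger, Stability of semi-Lagrangian schemes of arbitrary odd degree under constant and variable advection speed, \emph{Math. Comp.} \textbf{89} (2020), 1783--1805.

\bibitem{FM26} R.~Ferretti and M.~Mehrenberger, Stability of the $\mathbb{P}_2$ semi-Lagrangian scheme, preprint, arXiv:2610.19806 (2026).

\bibitem{Gir} F.~X.~Giraldo, The Lagrange--Galerkin spectral element method on unstructured quadrilateral grids, \emph{J. Comput. Phys.} \textbf{147} (1998), 114--146.

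\bibitem{GHL} J.~Goodrich, T.~Hagstrom, and J.~Lorenz, Hermite methods for hyperbolic initial-boundary value problems, \emph{Math. Comp.} \textbf{75} (2006), 595--630.

\bibitem{IS} A.~Iserles and G.~Strang, The optimal accuracy of difference schemes, \emph{Trans. Amer. Math. Soc.} \textbf{277} (1983), 779--803.

\bibitem{SRN} B.~Seibold, J.-C.~Nave, and R.~R.~Rosales, Jet schemes for advection problems, arXiv:1101.5374 (2011).

\bibitem{VLW} K.~Van den Abeele, C.~Lacor, and Z.~J.~Wang, On the stability and accuracy of the spectral difference method, \emph{J. Sci. Comput.} \textbf{37} (2008), 162--188.

\bibitem{XK} D.~Xiu and G.~E.~Karniadakis, A semi-Lagrangian high-order method for Navier--Stokes equations, \emph{J. Comput. Phys.} \textbf{172} (2001), 658--684.

\bibitem{NS} \emph{A second order, fully semi-Lagrangian method for the Navier--Stokes equations}, preprint, arXiv:2612.33784 (2026).

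\end{thebibliography}

\end{document}
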